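# Satisfiable XORSAT instances beyond the SAT/UNSAT threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the probability that a random $p$-XORSAT instance, $p\ge3$, is satisfiable at any density $\gamma$ above the threshold $\gamma_c$, and we describe the instances that are. They undergo a further phase transition at an explicit density $\gamma_1$. For $\gamma_c<\gamma<\gamma_1$ the probability is of order $N^{-1/2}e^{-NI(\gamma)}$. The core stays exactly critical, and its number of solutions is of order one, with a power-law tail. For $\gamma>\gamma_1$ the probability is of order $e^{-NI(\gamma)}$, and we give its exact asymptotics. The core solution is then unique up to short cycles and the global symmetry. The rate $I$ is explicit, and all derivations are rigorous.

## I. Introduction

Sparse random linear systems modulo 2 are the zero-temperature limit of the diluted $p$-spin glass. They are among the few disordered models whose phase diagram can be derived by combinatorial arguments. Mézard, Ricci-Tersenghi and Zecchina [1] (see also [2]) related this diagram to the *core* left by leaf removal. With $\gamma N$ equations on $N$ variables, the solutions split into clusters when the core appears. They disappear at the density $\gamma_c$ where the core has as many equations as variables.

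Complete proofs of the threshold were given in [3–6], and its scaling window was found in [7]. The clustering picture was proved in [8,9]. Above $\gamma_c$ the typical rank is known to leading order [6,10], and recently the limit law of the kernel of the core was determined as well [11].

These results concern typical instances, which above $\gamma_c$ have no solution. It remains to ask how rare the satisfiable instances are, and what their solutions look like. Monasson [12] studied the first question by moment bounds and replicas, working out the case $p=2$. Non-rigorous methods for such rare events were developed in [13,14]. For $p\ge3$ we know of no earlier proof of even the exponential rate.

Here we answer both questions for every $p\ge3$. Each equation by which the core exceeds its number of variables halves the probability of satisfaction. Just above $\gamma_c$ (for $p=3$, $\gamma_c\simeq0.918$), a satisfiable instance avoids this price entirely, by having an atypical hypergraph whose core is critical. Above $\gamma_1$ (for $p=3$, $\gamma_1\simeq0.956$), it becomes cheaper to keep an extensive excess and pay for it.

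We use two tools. The first is an exact count of hypergraphs with a given core, based on the decomposition of [1,9] and close in spirit to the local limit theorem of [15] for typical graphs. The second is an interpolation bound of the Guerra and Franz–Leone type [16], a method applied to the typical rank in [17]. It shows that no other kind of hypergraph contributes.

## II. Definition of the model

We consider the system $A\sigma=J \pmod 2$ with $N$ variables and $M=\lfloor\gamma N\rfloor$ equations. Each row of $A$ is the indicator of an independent uniform $p$-subset of the variables, called an edge. The vector $J$ is uniform and independent of $A$.

Let $K=M-\operatorname{rank}A$ be the number of independent hyperloops. Given $A$, the system is satisfiable with probability $2^{-K}$, and it then has $2^{N-M+K}$ solutions. Thus
$$P_{\rm SAT}=\mathbb E\,2^{-K}.\tag{1}$$

A set of edges is *stopping* if no vertex has degree one in it. A hypergraph is *peelable* if it has no non-empty stopping set, and its rows are then linearly independent. The core is the largest stopping set. It has $M_c$ edges, covers $N_c$ vertices and contains all hyperloops.

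Write $X=M_c-N_c$, and let $k_c$ be the dimension of the kernel of the core matrix, so that $K=X+k_c$. A satisfiable instance has $\mathcal N_c=2^{k_c}$ core solutions, which is the quantity used in [1] to count clusters. The *backbone* $F$ is the smallest set that contains the core vertices and is such that no edge has exactly one vertex outside it.

Put $\phi(z)=e^z-1-z$ and $\psi(z)=z(e^z-1)/\phi(z)$. The increasing function $\psi$ is the mean of a Poisson($z$) variable conditioned to be at least 2, and $V(z)$ denotes its variance. Define $\lambda_c$ by $\psi(\lambda_c)=p$.

We quote three results.

**(R1)** [4] Let $\mathcal A(n,m)$ be the set of $m\times n$ binary matrices with row sums $p$ and column sums at least 2. If $m/n$ has a limit in $(2/p,\infty)$ and $\psi(z)=pm/n$, then
$$|\mathcal A(n,m)|\sim\frac{(pm)!\,\phi(z)^n}{(p!)^m z^{pm}\sqrt{2\pi nV(z)}}\exp\Big(-\frac{(p-1)ze^z}{2(e^z-1)}\Big).\tag{2}$$

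**(R2)** [4] A system with a uniform matrix in $\mathcal A(n,m)$ is satisfiable with probability tending to one if $m/n\to1$ and $n-m\to\infty$. Hence there is $j_0$ such that, for each $j\ge j_0$ and all large $n$, this probability is at least $1/2$ when $m=n-j$.

**(R3)** [6] For $\gamma>\gamma_c$, with high probability (w.h.p.) $k_c=o(N)$, and $N_c/N$ converges in probability to a positive continuous function of $\gamma$. This is stated in [6] for a Poisson number of rows. It carries over because the core is monotone and one row changes the rank by at most one.

Below, $c$ and $C$ are positive constants independent of $N$.

## III. Phase diagram of the satisfiable instances

### A. Parameters

For $q\in[\frac12,1]$ and $\lambda\ge\lambda_c$ set $E=e^\lambda-1$ and
$$x=\frac E{E+q},\quad r=1-(1-q)x^p,\quad \theta=\frac\lambda q,\quad g=\frac\theta{px^{p-1}},\quad \Gamma(q,\lambda)=gr,$$
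$$\nu=\frac{\phi(\lambda)}{E+q},\qquad \delta=\frac\lambda{E+q},\qquad \kappa=\frac{\lambda E}{p(E+q)},$$
$$\rho=\frac{(p-1)\lambda}E,\qquad \tilde\rho=\rho e^\lambda(1-x),\qquad H=1-\tilde\rho\Big(1+\frac{p(1-r)}{(p-1)r}\Big).$$
These satisfy
$$x=\nu+\delta,\quad \delta=\theta(1-x),\quad \kappa=qgx^p,\quad \rho=\frac{(p-1)\delta}x,\quad e^\lambda(1-x)=1-(1-q)x.\tag{3}$$

For $z\ge2$ we have $\phi(z)>z^2$, so $\psi(z)=z+z^2/\phi(z)<z+1$. Therefore $\lambda_c>p-1$ and $E>\lambda(\lambda+1)>p\lambda$. Using also $\tilde\rho\le\rho r$, we obtain
$$\rho<\frac{p-1}p,\qquad 1-\nu<\frac1{p-1},\qquad H\ge1-\frac{p\rho}{p-1}>0.\tag{4}$$

We will also need
$$\theta_y=pgy^{p-1},\qquad R(y)=(1-y)\,\theta_y'.$$
Then $\theta_x=\theta$ and $R(x)=\rho$. By (4), $R$ is decreasing on $[\nu,1]$.

The function $\Gamma$ increases in $\lambda$, because $\lambda\partial_\lambda\log\Gamma=H$. It decreases in $q$. Indeed, with $t=q/E$,
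$$\Gamma=\frac{\lambda\big(E+\sum_{i=0}^{p-1}(1+t)^i\big)}{p(E+q)},$$
so $\partial_q\Gamma$ has the sign of $\sum_i(i-1)(1+t)^i-E$. This is less than $(p-1)(p-2)-E<0$.

The usual threshold is $\gamma_c=\Gamma(1,\lambda_c)$, and we define
$$\gamma_1=\Gamma(\tfrac12,\lambda_c).$$
Each $\gamma>\gamma_c$ now determines a unique solution $(q,\lambda)$ of $\Gamma(q,\lambda)=\gamma$ by the following rule.

- For $\gamma\le\gamma_1$, take $\lambda=\lambda_c$. Then $\frac12\le q<1$ and $\kappa=\nu$.
- For $\gamma>\gamma_1$, take $q=\frac12$. Then $\lambda>\lambda_c$ and $\kappa>\nu$.

### B. Probability of satisfaction and structure of the solutions

With these parameters define
$$I(\gamma)=\frac{\lambda e^\lambda}{E+q}+\log(1-x)-\gamma\log r,\qquad Z_N=r^{M-\gamma N}e^{-NI(\gamma)},$$
$$\Lambda=\sum_{\ell\ge2}\frac{\rho^\ell}{2\ell}=-\frac12\log(1-\rho)-\frac\rho2 .$$
The factor $r^{M-\gamma N}$ only accounts for the rounding of $M$. Let $\chi=1$ for even $p$ and $\chi=0$ for odd $p$.

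**Theorem.** Let $p\ge3$. For every $\gamma>\gamma_c$,
$$\log P_{\rm SAT}=-NI(\gamma)+O(\log N).$$
More precisely:

**(a)** If $\gamma_c<\gamma<\gamma_1$, then
$$cN^{-1/2}Z_N\le P_{\rm SAT}\le CN^{-1/2}Z_N .$$
Given satisfiability, $K$ and $M_c-N_c$ are bounded in probability. Moreover, with $c,C$ independent of $j\ge0$,
$$cq^j\le\liminf_N\mathbb P(\mathcal N_c\ge2^j\mid{\rm SAT})\le\limsup_N\mathbb P(\mathcal N_c\ge2^j\mid{\rm SAT})\le Cq^j .$$

**(b)** If $\gamma>\gamma_1$, then
$$P_{\rm SAT}\sim2^{-\chi}\,(1-\rho)^{3/4}\,H^{-1/2}\,e^{\rho(1+x)/4}\,Z_N .$$
Given satisfiability, $K=(\kappa-\nu)N+O_P(\sqrt N)$. W.h.p. the core solutions differ only by flipping some of $Y$ disjoint cycles of degree-two variables and, for even $p$, all variables. Thus $\mathcal N_c=2^{Y+\chi}$. The variable $Y$ converges in law to Poisson($\Lambda/2$).

In both cases, given satisfiability, $(N_c,M_c,|F|)=N(\nu,\kappa,x)+O_P(\sqrt N)$.

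In particular, the entropy of a satisfiable instance keeps the value $(1-\gamma)\log2$ up to $\gamma_1$. Beyond $\gamma_1$ it equals $(1-\gamma+\kappa-\nu)\log2$.

## IV. Rigorous derivation

The idea is to weight each hypergraph by $q^X$ and to choose $q$ so that the weighted measure is centred on the hypergraphs that dominate (1). The factor $2^{-K}$ can exert a bias of at most $q=\frac12$, and the transition occurs when this is no longer enough to keep the core critical.

We proceed as follows: (A) an exact decomposition of the hypergraph; (B) its asymptotics near the centre; (C) an interpolation bound; (D) and (E) exclusion of all other large and small cores; (F) the kernel of an overloaded core; (G) evaluation of (1).

### A. Core, mantle and periphery

Build $F$ from the core by adding one vertex at a time. To each added vertex, called a *mantle* vertex, attach the edge that caused its addition. These attachments are acyclic. We call the remaining non-core edges peripheral, and we call the part of such an edge outside $F$ its *trace*.

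No non-empty set of traces is stopping. Otherwise we could take the corresponding edges, add the core, and add recursively the attached edge of every mantle vertex met. This would give a stopping set larger than the core. In particular no trace is empty, and by the definition of $F$ every trace has at least two vertices.

Conversely, take a hypergraph of minimum degree two, an acyclic mantle, and peripheral edges whose traces have size at least two and are peelable. Together they form a hypergraph with exactly that core and backbone. The attachment is unique, since its incidence matrix is triangular.

Let $P(n,d,m)$ be the probability of $n$ core vertices, $d$ mantle vertices and $m$ core edges, and put $f=n+d$. We have shown that
$$P(n,d,m)=\frac{N!}{n!\,d!\,(N-f)!}\,\frac{M!}{m!\,(M-m-d)!}\,\frac{|\mathcal A(n,m)|\binom{f-1}{p-1}^dW^{M-m-d}}{\binom Np^M}\,P_{\rm acyc}P_{\rm peel},\tag{5}$$
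where $W=\binom Np-\binom fp-(N-f)\binom f{p-1}$. Here $P_{\rm acyc}$ is the probability that independent uniform attachments are acyclic. Likewise $P_{\rm peel}$ is the probability that $M-m-d$ independent choices among the $W$ admissible edges have peelable traces.

The same argument shows that, given its vertex set and the labels of its edges, the core is uniformly distributed. It also shows that the restrictions of the non-core edges to the non-core vertices are peelable.

### B. Probability of a given core

In this subsection $q\in[\frac12,1]$ and $\lambda\ge\lambda_c$ are arbitrary, and $\gamma=\Gamma(q,\lambda)$. Let $\mathcal T_\eta$ be the event that $N_c$, $M_c$ and $|F|$ are within $\eta N$ of $\nu N$, $\kappa N$ and $xN$. Put
$$\zeta=N^{-1/2}\big[(n,d,m)-N(\nu,\delta,\kappa)\big].$$

We show that there is a positive definite form $Q$ such that, uniformly for bounded $\zeta$,
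$$q^{m-n}P(n,d,m)\sim C_0Z_N\frac{\sqrt{\det Q}}{(2\pi N)^{3/2}}e^{-Q(\zeta)/2},\qquad C_0=\sqrt{\frac{1-\rho}H}\;e^{(\rho-\tilde\rho)/2}.\tag{6}$$
Moreover, for small $\eta$ and throughout $\mathcal T_\eta$,
$$q^{m-n}P(n,d,m)\le CZ_NN^{-3/2}e^{-c|\zeta|^2}.\tag{7}$$
As a check, at $q=1$ one finds $C_0=Z_N=1$.

Insert (2) and Stirling's formula in (5). Use bars for quantities divided by $N$, and put $y=\bar n+\bar d$, $s=\bar m+\bar d$ and $w(y)=1-y^p-p(1-y)y^{p-1}$. Apart from $P_{\rm acyc}P_{\rm peel}$, the exponential part of $q^{m-n}P$ is $e^{N\mathcal L}$, where
$$\begin{aligned}\mathcal L={}&\bar n\log\frac{\phi(z)}{q\bar n}+\bar d\log\frac{py^{p-1}}{\bar d}-(1-y)\log(1-y)+\bar m\log\frac{q\,(p\bar m/z)^p}{\bar m}\\&-p\bar m-\bar d+\gamma\log\gamma-(\gamma-s)\log\frac{\gamma-s}{w(y)}\end{aligned}\tag{8}$$
and $\psi(z)=p\bar m/\bar n$.

At $(\nu,\delta,\kappa)$ we have $z=\lambda$, $\gamma-s=gw(x)$ and $gw'(x)=-\rho$. The three partial derivatives there are
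$$\log\frac{(1-x)\phi(\lambda)}{q\nu},\qquad\log\frac{(1-x)\theta}\delta,\qquad\log\frac{qgx^p}\kappa,$$
and they vanish by (3). The value of $\mathcal L$ is $-I$. Since $\partial_\gamma\mathcal L=\log r$, the rounding of $M$ turns $e^{-NI}$ into $Z_N$.

Appendix A shows that minus the Hessian, $Q$, is positive definite, with
$$\det Q=\frac{prH(1-\rho)^2}{w\nu^2V\delta(1-x)},\tag{9}$$
where $w=w(x)$ and $V=V(\lambda)$. Since $P_{\rm acyc}P_{\rm peel}\le1$, this gives (7).

For (6) we collect the remaining factors.

1. The square roots give $(2\pi N)^{-3/2}\big[pr/(w\nu^2V\delta(1-x))\big]^{1/2}$.
2. The $1/N$ corrections to the binomial coefficients in the last fraction of (5), together with the exponential in (2), give the exponential of
$$\binom p2\Big[\gamma-\frac\delta x-g\big(1-x^{p-1}-(p-2)(1-x)x^{p-2}\big)\Big]-\frac{\rho e^\lambda}2=-\rho-\frac{\tilde\rho}2 .$$
3. By Appendix B, $P_{\rm acyc}\to(1-\rho)e^\rho$ and $P_{\rm peel}\to(1-\rho)^{1/2}e^{\rho/2}$.

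Their product, with (9), is the prefactor in (6).

### C. An interpolation bound

For exponential upper bounds we use the *relaxed* model, in which edges are uniform ordered $p$-tuples. Degrees count multiplicities, and the row of an edge is the sum of its unit vectors. The original model is the relaxed one conditioned on an event of probability bounded below, so upper bounds transfer. We write $\mathbb E_g$ for the relaxed model with Poisson($gN$) edges.

Consider any Poisson process of tuples on a finite set $U$. Suppose that for every $S\subseteq U$ the expected number of tuples contained in $S$ is at least $a|S|-\beta$, where $a\ge0$. Then for $0\le v\le1$,
$$\mathbb E\,v^K\le e^{(1-v)\beta}\Big[e^{-a}\Big(1+\frac{e^{va}-1}v\Big)\Big]^{|U|}.\tag{10}$$
At $v=0$ this reads $\mathbb P(K=0)\le e^\beta[e^{-a}(1+a)]^{|U|}$.

To prove (10), multiply the intensity of the tuples by $t\in[0,1]$, and add Poisson($(1-t)a$) copies of each unit vector. Let $S$ be the set of elements whose unit vector lies in the row space. An extra unit vector increases $K$ exactly when it belongs to $S$. An extra tuple increases $K$ whenever it is contained in $S$. Hence
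$$\frac d{dt}\mathbb E\,v^K\le-(1-v)\,\mathbb E\big[v^K(a|S|-\beta-a|S|)\big]=(1-v)\beta\,\mathbb E\,v^K .$$
At $t=0$, $K$ is a sum of $|U|$ independent copies of $({\rm Poisson}(a)-1)_+$. Integrating gives (10).

The hypothesis will always come from the convexity inequality
$$g\alpha^p\ge\theta_y\alpha-(p-1)gy^p\qquad(\alpha,y\ge0).\tag{11}$$
For the whole hypergraph, $y=x$ and $v=q$ give
$$\mathbb E_g\,q^K\le e^{N\Phi},\qquad\Phi=(1-q)(p-1)gx^p-\theta-\log(1-x).\tag{12}$$

We return to a fixed number of edges by dividing by a Poisson probability. Note that $\Phi+g-\gamma+\gamma\log r=-I$. So for any observable $O\ge0$, and $M+\lceil hN\rceil$ edges with $h\ge0$ small,
$$\mathbb E\,O\le e^{N[-I-\Phi+h\log r+O(h^2)+o(1)]}\,\mathbb E_g\,O.\tag{13}$$

### D. Large cores

We show that there is $\eta_0>0$ such that, for every $\eta>0$ and some $c=c(\eta)>0$,
$$\begin{aligned}\mathbb E_g\big[q^X;\,M_c\ge(\kappa-\eta_0)N\big]&\le e^{N\Phi+o(N)},\\ \mathbb E_g\big[q^X;\,M_c\ge(\kappa-\eta_0)N,\ \mathcal T_\eta^c\big]&\le e^{N(\Phi-c)} .\end{aligned}\tag{14}$$

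Fix the set of core vertices. It must contain exactly $m$ edges, with minimum degree two. This has probability at most $e^{-gN\bar n^p}\,T$, where for any $z>0$ we may take
$$T=\frac{(gN)^m(pm)!\,\phi(z)^n}{m!\,(Nz)^{pm}} .$$
The other edges, restricted to the other $N-n$ vertices, must be linearly independent. By (11), the bound (10) applies to them with $v=0$, $a=\theta_y$ and $\beta=(p-1)gy^pN+gN\bar n^p-\theta_yn$. Therefore, for any $y,z>0$,
$$\mathbb P_g(N_c=n,M_c=m)\le\binom NnT\,(1+\theta_y)^{N-n}e^{N[(p-1)gy^p-\theta_y]}.\tag{15}$$
Multiplying by $q^{m-n}$ and summing over $n$ gives at most $Ce^{NG}$, where $k=m/N$ and
$$G(k;y,z)=k\log\frac{qg(pk/z)^p}k-(p-1)k+\log\Big(1+\theta_y+\frac{\phi(z)}q\Big)+(p-1)gy^p-\theta_y .$$
One checks that $G(\kappa;x,\lambda)=\Phi$.

**The number of core edges.** Choose $y_0<x$ close to $x$, so that $R<1$ on $[y_0,1)$. For $y$ in this interval define $z$ and $k$ by
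$$\phi(z)=\frac{qy}{1-y}-q\theta_y,\qquad pk=\frac{z(e^z-1)(1-y)}q .$$
Along this curve $\partial_yG=\partial_zG=0$, and $y=x$ gives $(k,z)=(\kappa,\lambda)$. Differentiating the first equation shows that $z$ increases to infinity with $y$, and that
$$-\frac{d}{dz}\log(1-y)=\frac{e^z-1}{\phi(z)+q\theta_y+q(1-R(y))}\le\frac{e^z-1}{\phi(z)} .$$
Hence $d\log k/dz\ge\psi'(z)/\psi(z)>0$. The curve therefore covers each $k\ge\kappa-\eta_0$ once, where $\kappa-\eta_0$ is the value of $k$ at $y_0$.

Along the curve,
$$\frac{dG}{dk}=\log\frac{q\theta_{\hat y}}z,\qquad\hat y=\frac{pk}z=y+\frac{(1-y)\Delta}q,\qquad\Delta=z-q\theta_y .$$
The sign of $\Delta$ is that of $\log\big(1+\frac{qy}{1-y}\big)-q\theta_y$. This function vanishes at $x$, and its derivative
$$\frac q{1-y}\Big[\frac1{1-(1-q)y}-R(y)\Big]$$
is positive. So $\Delta$ has the sign of $y-x$.

For $y<x$, convexity of $\theta_y$ gives $q\theta_{\hat y}\ge q\theta_y+R(y)\Delta>z$. For $y>x$, convexity and $(p-1)z<e^z-1$ give
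$$q\theta_{\hat y}-q\theta_y\le q\theta_{\hat y}\frac{(p-1)\Delta}{e^z-1}<q\theta_{\hat y}\frac\Delta z .$$
Since $q\theta_y=z(1-\Delta/z)>0$, it follows that $q\theta_{\hat y}<z$.

Thus $G$ has its unique maximum $\Phi$ at $k=\kappa$. Its slope tends to $-\infty$ as $k\to\infty$, because $\hat y\to1$. This proves the first bound in (14), and it confines $M_c/N$ to any neighbourhood of $\kappa$.

**The number of core vertices.** Take $y=x$ and $z=\lambda$ in (15). The term with $n$ vertices then has weight at most
$$Ce^{NG(k;x,\lambda)}\,\mathbb P({\rm Bin}(N,\nu)=n).$$
For $k$ close enough to $\kappa$, this confines $N_c/N$ to any neighbourhood of $\nu$.

**The backbone.** Now prescribe $|F|=f$ as well, and put $y=f/N$. By Sec. IV A, the probability is at most $\binom NnT\,B(f)$, where
$$B(f)=\binom{N-n}d\theta_y^d\,e^{-N[gy^p+\theta_y(1-y)]}\,\mathbb P_g(\text{the traces are peelable}).$$
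We compare $B(f)$ with the corresponding factor of (15) at $x$, namely
$$B_*=(1+\theta)^{N-n}e^{N[(p-1)gx^p-\theta]}.$$

For $y\le x$, apply (10) to the traces with $v=0$, $a=\theta-\theta_y$ and $\beta=(p-1)gx^pN+gNy^p-\theta f$. This gives
$$B(f)\le B_*\,\mathbb P\Big({\rm Bin}\Big(N-n,\frac{\theta_y}{1+\theta}\Big)=d\Big).$$
When $\bar n=\nu$, the mean of this binomial exceeds $d$ by
$$N\big[(1-x)\theta_y-(y-\nu)\big]\ge N(1-\rho)(x-y).$$

For $y\ge x$, bound the probability in $B(f)$ by one. When $\bar n=\nu$, the resulting exponent equals that of $B_*$ at $y=x$. Its derivative in $y$ is
$$(\log R-R)-(\log R_1-R_1),\qquad R_1=\frac{(p-1)(y-\nu)}y .$$
This is negative for $x<y<1$, since $R<\rho<R_1<1$ by (4).

By continuity, $B(f)\le e^{-cN}B_*$ whenever $|y-x|\ge\eta$ and $\bar n$ is close enough to $\nu$. Choosing the neighbourhoods of $x$, $\nu$ and $\kappa$ in this order completes the proof of (14).

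### E. Small cores

We now take $q<1$ and show that, in the relaxed model with $M$ edges,
$$\mathbb E\big[q^K;\,M_c<(\kappa-\eta_0)N\big]\le e^{-N(I+c)}.\tag{16}$$
Add $\lceil hN\rceil$ new random edges, and mark quantities of the enlarged hypergraph with a prime. Let $L$ be the number of new edges in its core. Since hyperloops lie in the core, $K\ge K'-L$. We distinguish three cases.

**Case 1: $M_c'<(\kappa-\eta_0)N$.** Given the enlarged hypergraph, the new edges form a uniform subset. So $L$ is hypergeometric, and comparison with the binomial gives
$$\mathbb E\,q^{-L}\le\big[1+(q^{-1}-1)M_c'/M'\big]^{\lceil hN\rceil}.$$
By (3), $1+(q^{-1}-1)\kappa/\gamma=1/r$. Combining this with (12) and (13), the contribution of this case has exponent at most
$$-I+h\log\big(1-(q^{-1}-1)\eta_0/g\big)+O(h^2).$$
This is less than $-I$ for small $h$.

**Case 2: $M_c'\ge(\kappa-\eta_0)N$, but $\mathcal T_\eta'$ fails.** Use $q^K\le q^{-\lceil hN\rceil}q^{X'}$. By (13) and (14), the exponent is at most $-I-c(\eta)+O(h)$.

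**Case 3: $\mathcal T'_\eta$ holds, with $\eta<\eta_0/2$.** Then deleting the new edges must make leaf removal destroy at least $\eta_0N/2$ core edges. We show that, given the size $(n,m)$ of the enlarged core, this has probability at most $e^{-c_0N}$. Here $c_0$ does not depend on $h$ or $\eta$, provided both are small.

The core degrees are independent truncated Poisson variables conditioned on their sum. With parameter $z=\psi^{-1}(pm/n)$, the conditioning has probability at least $cN^{-1/2}$. Fix $\rho'\in(\rho,1)$. By Chernoff's bound, outside an exponentially unlikely event the number $n_2$ of degree-two vertices satisfies
$$\frac{2(p-1)n_2}{pm}\le\frac{\rho+\rho'}2 .$$

Reveal the vertices of an edge only when it is removed. Each leaf removal reveals $p-1$ uniformly chosen half-edges. Such a half-edge creates a leaf only if its vertex has current degree two. For a small fixed $\tau<\eta_0/4$, this has conditional probability at most $\rho'/(p-1)$ during the first $t=\lfloor\tau N\rfloor$ removals.

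The deleted new edges create at most $p\lceil hN\rceil$ leaves. So the process can last $t$ removals only if a ${\rm Bin}\big((p-1)t,\rho'/(p-1)\big)$ variable reaches $t-(p+1)\lceil hN\rceil$. This is exponentially unlikely, as claimed. By (13) and (14), the third case has exponent at most $-I-c_0+O(h)$.

Choosing first $\eta$ and then $h$ proves (16). We also have $2^{-K}\le q^K\le q^X$. So (13), (14) and (16) give, in the original model and for every $\eta>0$,
$$\mathbb E\big[2^{-K};\mathcal T_\eta^c\big]\le e^{-N(I+c)}.\tag{17}$$

### F. The kernel of an overloaded core

Let $\lambda>\lambda_c$ and fix $D$. Choose $(n,m)$ uniformly in the window
$$|n-\nu N|\le D\sqrt N,\qquad|m-\kappa N|\le D\sqrt N,$$
and then choose a uniform matrix in $\mathcal A(n,m)$. We show that w.h.p. its kernel is spanned by $Y$ disjoint cycles of degree-two variables and, for even $p$, the all-ones vector. The law of $Y$ tends to Poisson($\Lambda$), uniformly in the window.

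These cycles were identified in [8], and the limit law for the core of a typical instance is due to [11]. We give a short proof in the form needed here.

Appendix B treats kernel vectors of weight at most $\varepsilon N$, for a small fixed $\varepsilon$. Call a vector *far* if its distance from $0$, and for even $p$ from the all-ones vector, exceeds $\varepsilon N$. It remains to exclude far vectors.

Consider an unconditioned instance with $\tilde N=\lfloor Ne^\lambda/(E+q)\rfloor$ variables and density $\Gamma(1,\lambda)>\gamma_c$. Hold back its last $\lceil hN\rceil$ edges. For small $h$, (R3) shows that w.h.p. the core of the other edges has $2^{o(N)}$ kernel vectors and misses at most $\varepsilon N/2$ vertices of the final core.

A far kernel vector of the final core restricts to a kernel vector of the smaller core that is far with $\varepsilon/2$ in place of $\varepsilon$. It must also satisfy every held-back edge inside the smaller core, since such edges belong to the final core. Each held-back edge violates this requirement with probability at least $c(\varepsilon)>0$. A union bound over the $2^{o(N)}$ vectors shows that w.h.p. the final core has no far kernel vector.

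Finally, apply (6) to this instance, with $q=1$. Its core size is centred at $N(\nu,\kappa)+O(1)$, and each pair $(n,m)$ in the window has probability at least $c/N$. The window contains $\Theta(N)$ pairs, and the core is uniform given its size. So far vectors are absent w.h.p. under the uniform choice of $(n,m)$ too.

### G. Calculation of $P_{\rm SAT}$

By (17) we may restrict (1) to $\mathcal T_\eta$.

**The critical phase.** Let $\gamma_c<\gamma<\gamma_1$, so that $\kappa=\nu$ and $\frac12<q<1$. Summing (7) over the plane $m-n=i$ gives, for all integers $i$,
$$\mathbb P(X=i,\mathcal T_\eta)\le Cq^{-i}N^{-1/2}Z_N.\tag{18}$$
By (6), the reverse inequality holds for each fixed $i$ and large $N$, with a constant independent of $i$.

Since $K\ge X_+$ and $\sum_iq^{-i}2^{-i_+}<\infty$, (18) gives the upper bound on $P_{\rm SAT}$. The lower bound follows from the term $i=-j_0$ and (R2).

If $\mathcal N_c\ge2^j$, then $K\ge(X+j)_+$. The conditional probability of this event is therefore at most
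$$C\sum_iq^{-i}2^{-(i+j)_+}+o(1)=C'q^j+o(1).$$
For $j\ge j_0$, the term $i=-j$ and (R2) give the matching lower bound. Smaller $j$ follow by monotonicity.

In the same way,
$$\mathbb P(K\ge j\mid{\rm SAT})\le C\sum_iq^{-i}2^{-\max(i,j)}+o(1)\le C'(2q)^{-j}+o(1).$$
Hence $K$, $k_c$ and $X=K-k_c$ are bounded in probability. This proves (a).

**The overloaded phase.** Let $\gamma>\gamma_1$, so that $q=\frac12$ and $2^{-K}=q^X2^{-k_c}$. By (6) and (7), the weight $q^X$ on $\mathcal T_\eta$ has total mass $(1+o(1))C_0Z_N$. All but an arbitrarily small part of this mass lies in a window as in Sec. IV F, and each pair $(n,m)$ carries at most $CZ_N/N$.

Under this weight we therefore have $k_c=Y+\chi$ w.h.p., with $Y$ asymptotically Poisson($\Lambda$). Consequently
$$P_{\rm SAT}\sim C_0Z_N\,2^{-\chi}e^{-\Lambda/2}.$$
Since $\rho-\tilde\rho=\rho x/2$, this is the formula in (b). Reweighting by $2^{-Y}$ halves the mean of $Y$, and $K=X+Y+\chi$.

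In both phases, the $\sqrt N$ concentration of $(N_c,M_c,|F|)$ follows from the Gaussian factor in (7).

At $\gamma=\gamma_1$, the lower bound of the critical phase still applies, and (7) gives $P_{\rm SAT}\le CZ_N$. This completes the proof of the theorem.

## V. Conclusion and discussion

We have sharpened the statement that $P_{\rm SAT}\to0$ above $\gamma_c$ to its asymptotic order, and we have extended the description of core solutions and backbone to the satisfiable instances in this region. The rate has a simple derivative: stationarity of (8) gives $I'(\gamma)=-\log r$. This increases from $0$ at $\gamma_c$ and approaches the first-moment slope $\log2$ at large $\gamma$.

For typical instances, a core with equally many equations and variables occurs at a single density. For satisfiable instances it persists on the whole interval $(\gamma_c,\gamma_1)$. There the tail of $\mathcal N_c$ has index $\log_2(1/q)$, which runs from $0$ to $1$ across the interval.

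We have not determined the constant in front of $N^{-1/2}Z_N$ in this interval. At the single density $\gamma_1$, our upper and lower bounds differ by a factor of order $\sqrt N$.

## Appendix A: Gaussian fluctuations

Let $(a_1,a_2,a_3)$ be increments of $(\bar n,\bar d,\bar m)$. Put $u=a_1+a_2$, $\psi=\psi(\lambda)$ and $\ell=a_2+a_3-\rho u$. Differentiating (8) twice gives $Q=Q_0+\ell^2/(gw)$, where
$$Q_0=\frac{a_1^2}\nu+\frac{a_2^2}\delta-\frac{(p-1)a_3^2}\kappa+\frac{(pa_3-\psi a_1)^2}{\nu V}-\frac{2(p-1)a_2u}x+\Big[\frac{1-\rho}{1-x}+\frac{(p-1)\rho}x\Big]u^2 .$$
We use $\nu\psi=p\kappa$ and $V=\psi(1+\lambda e^\lambda/E-\psi)$.

On the plane $u=0$, in the coordinates $(a_2,a_3)$, the coefficient of $a_2^2$ is positive. The determinant is
$$\frac x{\nu^2V\delta}\Big[p^2-p(p-1)\Big(\frac V\psi+\frac{\psi\delta}x\Big)\Big]=\frac{px(1-\rho)}{\nu^2V\delta}>0,$$
because $V/\psi+\psi\delta/x=1+\lambda/E$.

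Next consider the vector
$$\xi=\Big((p-1)\lambda+(1-\rho e^\lambda)\frac\nu x,\ \ (p-\rho e^\lambda)\frac\delta x,\ \ \lambda\Big).$$
It satisfies $\xi_1+\xi_2=1$ and $p\xi_3-\psi\xi_1=(p-1)\nu V/x$. Substitution in the bilinear form gives
$$Q_0(\xi,\cdot)=\frac{(1-\rho)(1-\tilde\rho)}{x(1-x)}\,u .$$
Thus $\xi$ is $Q_0$-orthogonal to the plane $u=0$, and $Q_0(\xi,\xi)>0$. So $Q_0$ and $Q$ are positive definite, and
$$\det Q_0=\frac{p(1-\rho)^2(1-\tilde\rho)}{\nu^2V\delta(1-x)} .$$

It remains to include the rank-one term. Replace the last term of (8) by $s(1+\log g)+gw(y)$. The new function has Hessian $-Q_0$, and it is stationary at $(\nu,\delta,\kappa)$ for every $\lambda$.

Differentiate this stationarity condition at fixed $q$. With $\omega=\lambda\partial_\lambda(\nu,\delta,\kappa)$ and $\lambda\partial_\lambda\log g=1-\tilde\rho$, we get $Q_0(\omega,\cdot)=(1-\tilde\rho)\ell$. Differentiating $\Gamma=\kappa+\delta+gw(x)$ gives $\gamma H=\ell(\omega)+gw(1-\tilde\rho)$. Therefore
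$$\frac{\det Q}{\det Q_0}=1+\frac{\ell\,Q_0^{-1}\ell^{\mathsf T}}{gw}=\frac{rH}{w(1-\tilde\rho)},$$
which proves (9).

## Appendix B: Short cycles and small stopping sets

The estimates below are of a kind standard in coding theory [18]. Throughout, $\zeta$ is bounded.

**The mantle.** Each mantle vertex points to $p-1$ uniformly chosen other vertices of $F$. The expected number of directed cycles of length $j\ge2$ is at most $\rho_N^j/j$, where $\rho_N=(p-1)d/(f-1)\to\rho<1$. Long cycles are therefore negligible. By the method of moments, the numbers of short cycles are asymptotically independent Poisson variables with means $\rho^j/j$. Hence
$$P_{\rm acyc}\to\exp\Big(-\sum_{j\ge2}\frac{\rho^j}j\Big)=(1-\rho)e^\rho .$$

**The periphery.** There are $N'=N-f$ vertices. W.h.p. the number $M_j$ of traces of size $j\ge2$ is asymptotic to $Ng\binom pj(1-x)^jx^{p-j}$. In particular $2M_2/N'\to\rho$.

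The traces converge locally to a Poisson hypertree. On this tree, parallel leaf removal is described by $u_0=1$ and
$$u_{t+1}=1-\exp\big(\theta-\theta_{x+(1-x)u_t}\big),$$
where $u_t$ is the probability that a vertex retains an edge away from its parent after $t$ rounds. We have $u_1<1$. Since $R\le\rho$ on $[x,1]$, we also have $u_{t+1}\le1-(1-u_t)^\rho$. Hence $u_t\to0$. So for any $\varepsilon>0$, w.h.p. every stopping set has at most $\varepsilon N$ half-edges.

Condition on the $M_j$, and allow repeated vertices at the cost of a constant factor. For any $u,z>0$, the expected number of stopping sets with $l$ half-edges is at most
$$\frac{l!}{(N'uz)^l}\exp\Big(\sum_jM_ju^j+N'\phi(z)\Big).$$
Take $z^2=l/N'$ and $u^2=l/(2M_2)$. For $l\le\varepsilon N$ and small $\varepsilon$, the bound is at most $C\sqrt l\,\rho'^{\,l/2}$ with $\rho'<1$. Stopping sets with $l>l_0$ thus have total probability tending to zero as $l_0\to\infty$.

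For bounded $l$, a shape with $b$ edges and $v$ vertices occurs $O(N^{b+v-l})$ times on average. Both $b$ and $v$ are at most $l/2$. So only disjoint unions of cycles of traces of size two survive. The numbers of such cycles of length $j\ge2$ are asymptotically independent Poisson variables with means $\rho^j/(2j)$. Thus
$$P_{\rm peel}\to e^{-\Lambda}=(1-\rho)^{1/2}e^{\rho/2}.$$

**Light kernel vectors of the core.** Condition on the degrees and pair the half-edges at random. By (2), excluding repeated vertices within an edge costs only a constant factor. W.h.p. $2(p-1)n_2/(pm)\to\rho$, and the sum of the squared degrees is $O(N)$. A vector of weight at most $\varepsilon N$ then covers $l=O(\sqrt\varepsilon N)$ half-edges.

For $0<u<1$ and $z>0$, the expected number of kernel vectors covering $l$ half-edges is at most
$$\frac{l!}{((pm-l)uz)^l}\exp\Big(n_2u^2+nu^3+m\big[(1+z)^p-1-pz\big]\Big).$$
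Take $u^2=l/(2n_2)$ and $z^2=l/(p(p-1)m)$. For small $\varepsilon$ the bound is again at most $C\sqrt l\,\rho'^{\,l/2}$.

For bounded $l$, the same power counting leaves only disjoint unions of cycles of degree-two variables. Each such cycle is a kernel vector, and w.h.p. distinct short cycles are disjoint. By the method of moments, their numbers for lengths $j\ge2$ are asymptotically Poisson with means $\rho^j/(2j)$, independent of one another and of the number of repeated vertices. Their total $Y$ therefore converges to Poisson($\Lambda$), as used in Sec. IV F.
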